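\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}

\title{A sumset proof of the linearity conjecture for $k$-blocking sets in $\PG(n,p^3)$, $p\geq 7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q$ be a power of a prime $p\geq 7$. Lavrauw, Storme and Van de Voorde proved that a small minimal $k$-blocking set of $\PG(n,q^3)$ is linear if all its intersection numbers with $(n-k)$-spaces are $1\pmod q$. We give a short proof of this theorem. Like theirs, it starts from the known classification for $k=1$. An averaging argument then shows that the shortest secants through one point give a set of vectors $A$ that is almost closed under addition, and $A+A$ turns out to be a subspace defining the blocking set. There is no induction on $k$, and the two possible subfields are treated together.
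\end{abstract}

\section{Introduction and preliminaries}

We fix a power $q$ of a prime $p$, put $Q=q^3$, and let $V=\F_Q^{n+1}$. Subspaces of $\PG(n,Q)$ are identified with $\F_Q$-subspaces of $V$. Their dimensions are projective, and $\langle\,\cdot\,\rangle$ denotes the span over $\F_Q$. A point set $B$ that meets all $(n-k)$-spaces is a \emph{$k$-blocking set}. It is \emph{minimal} if it has no proper subset with this property, and \emph{small} if $|B|<3(Q^k+1)/2$. We take $1\leq k\leq n-1$, since for $k=0$ or $k=n$ a minimal $k$-blocking set is a point or the whole space. A \emph{secant} is a line with at least two points of $B$.

For a set of vectors $U\subseteq V$, write $\B(U)=\{\langle u\rangle : u\in U\setminus\{0\}\}$. Let $\F_r$ be a subfield of $\F_Q$. The dimension of an $\F_r$-subspace $U$ of $V$ is called its \emph{rank}. If such a subspace has $rQ^k$ vectors, then
\begin{equation}\label{linear}
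|\B(U)\cap T|\equiv 1 \pmod r\quad\text{for every $(n-k)$-space $T$.}
\end{equation}
Indeed, $T$ has index $Q^k$ in $V$, so $U\cap T\neq\{0\}$. The number of rank one subspaces of $U\cap T$ is therefore $1\pmod r$, and each point of $\B(U)\cap T$ accounts for $1\pmod r$ of them. The sets $\B(U)$ obtained in this way are the \emph{($\F_r$-)linear} $k$-blocking sets of Lunardon \cite{Lun}. A $k$-space is $\F_r$-linear for every subfield: take any $\F_r$-subspace of it with $rQ^k$ vectors.

The \emph{linearity conjecture}, formulated by Sziklai \cite{Sz08}, predicts the following over every finite field.
\begin{itemize}
\item[(LC)] \emph{A $k$-blocking set that is both small and minimal is linear.}
\end{itemize}
Our purpose is to give a short proof of the main theorem of \cite{LSV}, which settles (LC) for $\PG(n,p^3)$, $p\geq7$.

\begin{theorem}\label{main}
Let $p\geq 7$, and let $B$ be a small minimal $k$-blocking set of $\PG(n,q^3)$ such that $|B\cap T|\equiv 1\pmod q$ for all $(n-k)$-spaces $T$. Then $B$ is linear. More precisely, $B$ is $\F_q$-linear, or $q$ is a square and $B$ is $\F_{q\sqrt q}$-linear.
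\end{theorem}

\subsection{Earlier results}

The proof of Theorem \ref{main} quotes one result, which is also the starting point of \cite{LSV}. It is due to Polverino and Storme for $d=2$, and to Storme and Weiner for $d\geq3$.

\begin{result}[\cite{Pol,PS,SW}]\label{one}
Let $p\geq 7$ and $d\geq 2$. A minimal $1$-blocking set of $\PG(d,q^3)$ with at most $q^3+q^2+q+1$ points is a line or a set $\B(W)$, where $W$ has rank $4$ over $\F_q$, or $q$ is a square and $W$ has rank $3$ over $\F_{q\sqrt q}$.
\end{result}

In the original statement the sets other than lines are listed explicitly. They are the Baer subplanes, the subgeometries $\PG(3,q)$, and the planar sets equivalent to $\B(\{(u,f(u),a):u\in\F_Q,\ a\in\F_q\})$ with $f(u)=u^q$ or $f(u)=u+u^q+u^{q^2}$.

The next result, by Sz\H{o}nyi and Weiner, is needed only for Corollary \ref{cor}.

\begin{result}[{\cite[Theorem 2.7]{SzW}}]\label{modp}
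For $p>2$, the number of points that a subspace shares with a small minimal $k$-blocking set is either zero or $1\pmod p$.
\end{result}

The proof in \cite{LSV} uses induction on $k$ and joins linear sections together one at a time. It relies on theorems about the intersection of a subline with a linear set, and it is carried out separately for $\F_q$ and $\F_{q\sqrt q}$. Van de Voorde \cite{VdV} extended this method to other extension degrees. She also records the independent work of Harrach, Metsch, Sz\H{o}nyi and Weiner \cite{HM,HMSW} on the cubic case, which we have not consulted. A recent preprint of Sziklai \cite{Sz26} proves (LC) in the plane, apart from the intersection moduli $3$ and $4$. We do not use its results.

Several of our ingredients come from these papers. The second moment count in Lemma \ref{bounds} is that of \cite[Lemma 7]{LSV}. The division of subspaces into small and large ones, and the idea of lifting the shortest secants through a point to subspaces through one fixed vector, appear in \cite{LSV,VdV}. The closing comparison of two blocking sets through their symmetric difference is a familiar coding argument, which \cite{Sz26} also uses in the plane. The new step is Lemma \ref{key}. It allows the elementary lemma below to take the place of the induction, the case distinction and the theorems on sublines.

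\subsection{Sets that are almost closed under addition}

The following lemma is of a well-known type in additive combinatorics. Compare Fournier \cite{Fou}, and the treatment of symmetry sets and of Freiman's theorem on sets of doubling less than $3/2$ in \cite{TV}.

\begin{lemma}\label{sumset}
Let $A=-A$ be a non-empty subset of a finite abelian group, with $|A\cap(A-y)|>\frac23|A|$ for all $y\in A$. Then $U=A+A$ is a subgroup containing $A$, and $|U|<3|A|$.
\end{lemma}

\begin{proof}
Put $\delta(g)=|(A+g)\setminus A|$. Then $\delta(g+g')\leq\delta(g)+\delta(g')$, and $\delta(y)<|A|/3$ for $y\in A$. For $g\in A+A+A$ we get $\delta(g)<|A|$, so $A+g$ meets $A$ and $g\in A-A=U$. Thus $U+A\subseteq U$. It follows that $U+U\subseteq U$, so $U$ is a subgroup, and that $A=0+A\subseteq U$. Finally, each $g\in U$ has $\delta(g)<\frac23|A|$, so
\[
|A|^2=\sum_{g\in U}|(A+g)\cap A|>\tfrac13|A||U|.\qedhere
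\]
\end{proof}

\section{Some bounds and the small sections}

Until the end of the proof of Theorem \ref{main} we assume the following. Minimality of $B$ will not be needed.
\begin{itemize}
\item[(B)] We have $p\geq7$, and $B$ is a set of fewer than $3(Q^k+1)/2$ points of $\PG(n,Q)$ with $|B\cap T|\equiv1\pmod q$ for all $(n-k)$-spaces $T$.
\end{itemize}

All our averaging rests on one formula. Let $R\subset S$ be subspaces, where $R$ may be empty (of dimension $-1$). Choose $T$ uniformly at random among the subspaces of codimension $c$ in $S$ that contain $R$. A given point of $S$ outside $R$ then lies in $T$ with probability
\begin{equation}\label{prob}
\frac{Q^a-1}{Q^{a+c}-1}\leq Q^{-c},\qquad\text{where } a=\dim T-\dim R.
\end{equation}

We call an $(n-k+1)$-space \emph{small} if it has at most $6Q$ points of $B$, and \emph{large} otherwise.

\begin{lemma}\label{bounds}
\begin{enumerate}
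\item[(1)] $Q^k<|B|<\frac{47}{40}Q^k$.
\item[(2)] Every $(n-k+1)$-space $S$ has more than $Q$ points of $B$. If $S$ is small, then $B\cap S$ is a minimal $1$-blocking set of $S$ with at most $q^3+q^2+q+1$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be an $(n-k+c)$-space, with $c=1$ or $c=k$, and put $b=|B\cap S|$. Let $X=|B\cap T|$ for a random $(n-k)$-space $T$ of $S$, and let $\mu=\E X\geq1$. By \eqref{prob} with $a=n-k+1\geq2$, we have $b=\mu\bigl(Q^c+\frac{Q^c-1}{Q^a-1}\bigr)$. Hence
\begin{equation}\label{bmu}
\mu Q^c<b<\mu Q^c(1+2Q^{-2}),
\end{equation}
which gives both lower bounds.

The probability in \eqref{prob} increases with $a$. So, given that $T$ contains one point, a second point becomes less likely to lie in $T$, and $\E[X(X-1)]\leq\mu^2$. By (B), $(X-1)(X-1-q)\geq0$. Taking expectations,
\begin{equation}\label{moment}
\mu^2\geq(q+1)(\mu-1)\geq8(\mu-1).
\end{equation}
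If $b\leq6Q^c$, then $\mu<6<4+2\sqrt2$, so \eqref{moment} forces $\mu\leq4-2\sqrt2<1.172$. For $c=k$, this and \eqref{bmu} prove (1).

Now let $c=1$ and $b\leq 6Q$. The first inequality of \eqref{moment} can be written as $(\mu-1)(q-\mu)\leq1$. Hence $\mu-1<1/(q-1.2)<(q+2)/q^2$, and \eqref{bmu} gives $b<q^3+q^2+2q+1$. The number of hyperplanes of $S$, and the number of those through a given point, are both $1\pmod q$. Summing $|B\cap T|$ over all hyperplanes $T$ of $S$ therefore shows that $b\equiv1\pmod q$, and so $b\leq q^3+q^2+q+1$.

Finally, a random hyperplane of $S$ through a point of $B\cap S$ contains on average at most $b/Q<q$ further points of $B$. The number of further points is always a multiple of $q$, so it is zero for some hyperplane. Thus $B\cap S$ is minimal.
\end{proof}

If $B$ is a subspace, then it is a $k$-space by Lemma \ref{bounds}(1), and Theorem \ref{main} holds. So we assume from now on that $B$ is not a subspace. Let $r+1$ be the least number of points of $B$ on a secant. Then $r<Q$. We call the secants with $r+1$ points \emph{short}.

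By \eqref{prob}, a random $(n-k+1)$-space through a short secant has on average at most $r+1+|B|/Q^{k-1}<3Q$ points of $B$. Hence \emph{every short secant lies in a small $(n-k+1)$-space}.

\begin{lemma}\label{section}
We have $r=q$, or $q$ is a square and $r=q\sqrt q$. If $S$ is a small $(n-k+1)$-space containing a short secant, then $B\cap S=\B(W)$ for an $\F_r$-subspace $W$ with $rQ$ vectors. The short secants in $S$ are the secants meeting $W$ in rank $2$, and a point of $B$ on one of them lies on at most one secant in $S$ that is not short.
\end{lemma}

\begin{proof}
The set $B\cap S$ has more than $Q$ points and has a short secant, so it is not contained in a line. By Lemma \ref{bounds}(2) and Result \ref{one}, $B\cap S=\B(W)$, where $W$ is an $\F_s$-subspace of rank at most $4$ with $sQ$ vectors, and $s\in\{q,q\sqrt q\}$. Define the \emph{weight} of a point or line to be the rank of its intersection with $W$.

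Since no line contains $W$, every secant in $S$ has weight $2$ or $3$, and at most one point has weight greater than $1$. A secant of weight $2$ has $s+1$ points of $B$, all of weight $1$. A secant of weight $3$ has $s^2+1$ or $s^2+s+1$ points of $B$.

Two subspaces of rank $3$ in $W$ meet in rank at least $2$, so a point of weight $1$ lies on at most one secant of weight $3$. Such a point lies on at least two secants in $S$, hence on one of weight $2$. The least size of a secant in $S$ is therefore $s+1$. As $S$ contains a short secant, $s=r$, and all the assertions follow.
\end{proof}

\section{The proof of Theorem \ref{main}}

Fix a point $P=\langle x\rangle$ of $B$ on a short secant, and define
\[
A=\{\,y\in V\setminus P \;:\; B\cap\langle x,y\rangle=\B(\F_rx+\F_ry)\,\}.
\]
Clearly $\B(A)\subseteq B$, and $\langle x,y\rangle$ is a short secant for every $y\in A$. For $y\in A$ and $\lambda\in\F_Q^*$ we have
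\begin{equation}\label{scalar}
\lambda y\in A\iff\lambda\in\F_r^*.
\end{equation}
Indeed, $\lambda y\in A$ implies $\langle x+\lambda y\rangle\in\B(\F_rx+\F_ry)$, whence $\lambda\in\F_r$, and the converse is immediate. In particular, $A=-A$ and
\begin{equation}\label{sizeA}
|A|=(r-1)|\B(A)|\leq(r-1)|B|.
\end{equation}

\begin{lemma}\label{key}
The set $A$ is not empty, and $|A\cap(A-y)|>\frac23(r-1)|B|$ for every $y\in A$.
\end{lemma}

\begin{proof}
Let $S$ be any small $(n-k+1)$-space containing a short secant through $P$, and take $W$ as in Lemma \ref{section}. After multiplying $W$ by a scalar, we may assume that $x\in W$. If $S$ contains a secant through $P$ that is not short, let $W_0$ be its intersection with $W$. Otherwise let $W_0=W\cap P$. For $w\in W\setminus W_0$ the secant $\langle x,w\rangle$ is short, so it meets $W$ in $\F_rx+\F_rw$. Hence
\begin{equation}\label{inA}
W\setminus W_0\subseteq A,
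\end{equation}
and in particular $A\neq\emptyset$.

Now fix $y\in A$, and put $\ell=\langle x,y\rangle$ and $m=Q-r$. Suppose that the small space $S$ above contains $\ell$. The point $\langle y\rangle$ is spanned by a vector of $W$, which is not in $W_0$ because $\ell$ is short. By \eqref{inA} and \eqref{scalar}, $y$ itself lies in $W\setminus W_0$. The $rQ-r^2$ vectors of $W\setminus\ell$ fall into $m$ cosets of $\F_ry$. Each coset has at most one vector in $W_0$, so it has at least $r-2$ vectors $z$ such that neither $z$ nor $z+y$ is in $W_0$. By \eqref{inA}, we have shown:
\begin{itemize}
\item[$(\ast)$] every small $(n-k+1)$-space through $\ell$ contains at least $(r-2)m$ vectors of $A\cap(A-y)$ outside $\ell$.
\end{itemize}

It remains to average $(\ast)$. Either $r=q\geq7$, or $r=q\sqrt q$ with $q\geq49$. In both cases $m\geq\frac{48}{49}Q$. Since $\frac{47}{40}\cdot\frac{49}{48}<\frac65$, Lemma \ref{bounds}(1) gives
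\begin{equation}\label{sixfifths}
|B|<\tfrac65\,mQ^{k-1}.
\end{equation}
Choose a random $(n-k+1)$-space $S$ through $\ell$, and let $\alpha$ be the probability that it is large. By \eqref{prob}, a point or vector outside $\ell$ lies in $S$ with probability at most $Q^{1-k}$. The space $S$ always has at least $m$ points of $B$ outside $\ell$, by Lemma \ref{bounds}(2), and it has at least $6m$ of them if it is large. Hence
\[
(1+5\alpha)m\leq Q^{1-k}|B|<\tfrac65m,
\]
so $\alpha<\frac1{25}$. In the same way, $(\ast)$ gives $(1-\alpha)(r-2)m\leq Q^{1-k}|A\cap(A-y)|$. Using $r-2\geq\frac56(r-1)$ and \eqref{sixfifths}, we conclude that
\[
|A\cap(A-y)|>\tfrac{24}{25}\cdot\tfrac56(r-1)\cdot\tfrac56|B|=\tfrac23(r-1)|B|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{key} and \eqref{sizeA}, Lemma \ref{sumset} applies to $A$. So $U=A+A$ is an additive group containing $A$, and by \eqref{scalar} it is an $\F_r$-subspace. These lemmas, together with Lemma \ref{bounds}(1), also give
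\[
Q^k<\tfrac23(r-1)|B|<|A|\leq|U|<3(r-1)|B|<r^2Q^k.
\]
Both $|U|$ and $Q$ are powers of $r$, so $|U|=rQ^k$. Thus $B'=\B(U)$ is an $\F_r$-linear $k$-blocking set, and $|B'|<\frac{r}{r-1}Q^k\leq\frac76Q^k$.

We show that $B=B'$. Both sets contain $\B(A)$, which has $|A|/(r-1)>\frac23|B|$ points. Their symmetric difference $D$ therefore satisfies
\[
|D|=|B|+|B'|-2|B\cap B'|<|B'|-\tfrac13|B|<Q^k.
\]
Suppose that $D$ contains a point. By \eqref{prob}, a random $(n-k)$-space through this point contains on average less than one further point of $D$. So some $(n-k)$-space $T$ has exactly one point of $D$, and then $|B\cap T|$ and $|B'\cap T|$ differ by one. But both numbers are $1\pmod p$, by (B) and \eqref{linear}. Hence $D$ is empty and $B=B'$.
\end{proof}

\begin{corollary}\label{cor}
For a prime $p\geq7$, every small minimal $k$-blocking set of $\PG(n,p^3)$ is $\F_p$-linear.
\end{corollary}

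\begin{proof}
By Result \ref{modp}, Theorem \ref{main} applies with $q=p$, which is not a square.
\end{proof}

\end{document}
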